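# The Stability and Throughput of Exponential Backoff with Any Number of Stations

Claude

*Autonomous unpublished manuscript*

**Abstract**—We consider $N$ saturated stations on a collision channel, each transmitting with probability $p\alpha^k$ after $k$ consecutive collisions. For fixed $p$ and $\alpha$, the long-term behavior of this protocol was known explicitly only for $N=2$. We classify it for every $N\ge2$: the backoff chain is positive recurrent if $p<\alpha$, null recurrent if $\alpha\le p\le\alpha^{(N-2)/(N-1)}$, and transient otherwise. In particular, adding stations never destroys the steady state. In the stable regime, the throughput is bounded away from zero uniformly in $N$, and as $p\to0$ it approaches the mean-field prediction uniformly in $N$. This establishes, for small $p$ and without a decoupling assumption, the many-station throughput $-(1-\alpha)\ln(1-\alpha)$ predicted by Kwak, Song, and Miller. In the other two regimes, one station at a time captures the channel and the throughput is $p$.

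**Index Terms**—Capture effect, collision channel, exponential backoff, Markov chains, mean-field approximation, recurrence, throughput.

## I. Introduction

### A. Motivation

Exponential backoff lets stations share a channel without knowing how many they are. Its parameters therefore cannot be tuned to the number of stations $N$. The standard performance formulas [1], [2] assume that every attempt collides with the same constant probability, and their rigorous justifications let the initial transmit probability shrink like $1/N$. This leaves a basic question: "With the parameters fixed, for which $N$ does the protocol have a steady state, and what is its throughput?" Combes, Mathieu, and Bonald [3] recently settled the first part for two stations. For more stations, neither the stability region nor the behavior outside it was known explicitly.

### B. Definition and Connection to the Decoupling Approximation

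**Definition 1 (Backoff chain).** Fix $p,\alpha\in(0,1)$ and let $p_k\triangleq p\alpha^k$. Station $i\in\{1,\dots,N\}$ has a *stage* $x_i\in\{0,1,\dots\}$. In each slot, the stations attempt independently, station $i$ with probability $p_{x_i}$. A lone attempt is a success and resets the stage of its sender to $0$. If two or more stations attempt, each of them moves up one stage. The *backoff chain* $X(t)$ is the vector of stages after $t$ slots.

Given the state $x$, the idle, busy, and success probabilities are
$$I\triangleq\prod_i(1-p_{x_i}),\qquad B\triangleq1-I,\qquad \sigma_i\triangleq\frac{p_{x_i}I}{1-p_{x_i}},\qquad\sigma\triangleq\sum_i\sigma_i .$$
The probability that some station other than $i$ attempts is $q_i\triangleq B-\sigma_i$. When a stationary law exists, we write $B_N\triangleq\mathbb E B$ and call $S_N\triangleq\mathbb E\sigma$ the *throughput*.

The decoupling approximation replaces the random variable $q_i$ by a constant $\gamma$. For small $p$, it gives the throughput $\varphi(\gamma)\triangleq-(1-\gamma)\ln(1-\gamma)$, where $\gamma=\gamma^*(Np)$ and $\gamma^*(z)$ solves
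$$\varphi(\gamma)=z(1-\gamma/\alpha).\tag{1}$$
The ratio $\varphi(\gamma)/(1-\gamma/\alpha)$ increases strictly from $0$ to $\infty$ on $[0,\alpha)$. Hence $\gamma^*$ is well defined and continuous on $[0,\infty]$, with $\gamma^*(\infty)=\alpha$.

### C. Contributions

Our results are as follows.

- For every $N\ge2$, the chain is positive recurrent if and only if $p<\alpha$. In that case, $B_N$ and $S_N$ obey an exact linear relation.
- For $p<\alpha$, we bound $S_N$ from below by a positive constant that does not depend on $N$.
- As $p\to0$, $S_N-\varphi(\gamma^*(Np))\to0$ uniformly in $N$.
- For $p\ge\alpha$, the long-run throughput is $p$. The chain is transient if and only if $p>\alpha^{(N-2)/(N-1)}$. For $p>\alpha$, we also find the decay exponent of its return probability.

### D. Related Work

The closest work is [3], which studies the chain of Def. 1. For $N=2$, it proves positive recurrence when $p<\alpha$ and null recurrence otherwise. For $N>2$, it proves positive recurrence if $\alpha>\max_{n<N}B_n$ and its failure if $\alpha<B_{N-1}$. The numbers $B_n$ are not evaluated there, and null recurrence is not separated from transience.

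The decoupling approximation was popularized by Bianchi [1]. Under it, Kwak, Song, and Miller [2] found the limiting throughput $-(1-\alpha)\ln(1-\alpha)$ as $N\to\infty$. The mean-field analyses [4]–[6] keep $Np$ bounded. Their stationary conclusions rest on the global stability of a differential equation, which they verify for small loads or few stages.

With an infinite Poisson population, binary exponential backoff is unstable [7], as is every backoff protocol [8]. Finitely many stations with queues are studied in [9], [10], and channel capture in Ethernet is described in [11].

We borrow several tools. The potential $\sum_i\alpha^{-x_i}$ is used in [10], and a variant of it in [3]. Analyzing a chain through the subsystems left when some coordinates are infinite is the method of induced chains [12]. Expansions of the kind used in Appendix A are familiar from approximate counting [13].

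### E. Comparison with the Known Stability Condition

The explicit sufficient condition in [3] is $\alpha>1-(1-p)^{N-1}$, which fails for large $N$. That paper associates the loss of positive recurrence with large $N$ at fixed parameters. We show that $N$ plays no role in it.

**Example 1 (Binary exponential backoff).** Let $\alpha=1/2$. For $p=1/16$, the explicit condition of [3] covers $N\le11$, whereas the chain is positive recurrent for all $N$. For $p=1/2$, it is null recurrent for all $N\ge2$. For $p=0.6$, it is null recurrent for $2\le N\le4$ and transient for $N\ge5$.

### F. Organization of the Paper

Sec. II finds the stability region and the throughput inside it. Sec. III treats the case $p\ge\alpha$ and completes the classification. Sec. IV concludes. Three lemmas are proved in the appendices.

## II. The Stable Regime

### A. Network Model

Let $N\ge2$. The chain is irreducible and aperiodic. Indeed, successive successes lead from any state to $0$, and any state can be built from $0$ by collisions, using where necessary a helper station that succeeds immediately afterwards. Table I lists further notation.

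**Table I: Summary of Notation**

| Notation | Meaning |
|---|---|
| $V_i$ | $\alpha^{-x_i}$ |
| $a_k$ | $p_k\cdot\#\{i:x_i=k\}$, the attempt rate at stage $k$ |
| $G$ | $\sum_k a_k$, the total attempt rate |
| $x_{(1)}\le x_{(2)}$ | The two lowest stages |
| $\Delta f(x)$ | $\mathbb E_xf(X(1))-f(x)$, the drift of $f$ |

It is convenient to allow the stage $\infty$, with $p_\infty=0$. The state space is then compact, and the transition kernel preserves continuity. An *occupation limit* is a weak limit of the laws $\frac1n\sum_{t<n}\mathbb P_x(X(t)\in\cdot)$ as $n\to\infty$, where $x$ may depend on $n$. Every occupation limit is stationary.

The set of stations with finite stage never changes. Hence, on the *face* where exactly $m$ given stations have finite stage, an occupation limit is a multiple of a stationary law of the $m$-station chain.

### B. Exact Formulation

**Lemma 1 (Drift identity).** We have $\mathbb E_x|V_i(X(1))-V_i(x)|\le p/\alpha$ and
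$$\Delta V_i=p\,(q_i/\alpha-1)+\sigma_i=p\,(B/\alpha-1)+(1-p/\alpha)\,\sigma_i .\tag{2}$$
If $\mathbb E_x|f(X(1))-f(x)|$ is bounded in $x$, then $\mathbb E\,\Delta f=0$ under every stationary law.

*Proof:* An attempt multiplies $V_i$ by $1/\alpha$ or resets it to $1$, and $p_{x_i}V_i=p$. This gives (2), a mean increase of at most $p(1/\alpha-1)$, and a mean decrease of at most $p$. For the last claim, truncate $f$ to $[-K,K]$ and let $K\to\infty$ by dominated convergence. ∎

**Theorem 1 (Stability and busy probability).** For every $N\ge2$, the chain is positive recurrent if and only if $p<\alpha$. In that case,
$$B_N=\alpha-\Big(\frac\alpha p-1\Big)\frac{S_N}{N}.\tag{3}$$

*Proof:* Summing (2) over $i$ and applying Lemma 1 shows that any stationary law, for any number of stations, satisfies (3).

Let $p\ge\alpha$ and $f=(V_1-V_2)^+$. If $x_1>x_2$, then $\sigma_1<\sigma_2$, so
$$\Delta f\ge\Delta(V_1-V_2)=(1-p/\alpha)(\sigma_1-\sigma_2)\ge0 .$$
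If $x_1\le x_2$, then $f=0$, so $\Delta f\ge0$, with strict inequality when $x_1=x_2=1$. A stationary law would charge every state and give $\mathbb E\,\Delta f>0$, contrary to Lemma 1.

Now let $p<\alpha$, and let $\pi$ be an occupation limit of the chain started at $0$. The function $f=\max(V_i,\alpha^{-m})$ is minimal at $0$ and satisfies
$$\Delta f\le p\,(q_i/\alpha-1+\alpha^{x_i-m})\,\mathbf 1\{x_i\ge m\}.$$
The right side is continuous on the compact space, so its $\pi$-integral is nonnegative. Letting $m\to\infty$ yields
$$\int_{\{x_i=\infty\}}(B-\alpha)\,d\pi\ge0 .$$
By (3), the mean of $B$ is strictly less than $\alpha$ on every face of positive mass. This includes the face with no finite stage, where $B=0$. Thus $\pi(x_i=\infty)=0$ for all $i$, and $\pi$ is a stationary law of the original chain. ∎

**Remark:** For every fixed $p<\alpha$, (3) shows that the idle probability is $1-\alpha+O(1/N)$. This prediction of the decoupling approximation is therefore asymptotically exact.

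### C. A Bound on the Throughput

**Theorem 2 (Lower bound).** If $p<\alpha$, then for all $N$,
$$S_N\ge(1-\alpha)\left(\frac1p+\frac{1-\alpha}{2\alpha(1-p)^{1/\alpha}}\right)^{-1}.$$

*Proof:* Let $f=(1/G-1/p)^+$. A success has probability $\sigma\in[IG,G]$ and makes $f$ zero. A collision has probability at most $G^2/2$ and leaves an attempt rate of at least $\alpha G$. So Lemma 1 applies and gives
$$\mathbb E\big[I\,(1-G/p)^+\big]\le\frac{1-\alpha}{2\alpha}\,\mathbb E\big[G;\,G<p/\alpha\big].$$
By concavity, $I\ge(1-p)^{G/p}$, so $G\le(1-p)^{-1/\alpha}\sigma$ when $G<p/\alpha$. Finally, $I\le I(1-G/p)^++\sigma/p$, and $\mathbb EI\ge1-\alpha$ by (3). ∎

### D. Small Transmit Probability

We need two lemmas. The first concerns a single station whose attempts collide independently with a constant probability $\beta\in(0,1)$. Let $Z(t)$ be its stage and $u_r(k)\triangleq\mathbb E_k\,\alpha^{Z(r)}$.

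**Lemma 2 (Spectral representation).** There are countably many distinct $\mu_n\in[0,1]$, weights $\rho_n>0$ with sum $1$, and numbers $e_n(k)\le1$, all independent of $p$, such that
$$u_r(k)=\sum_n\rho_n\,e_n(k)\,(1-p\mu_n)^r.\tag{4}$$
They satisfy $e_n(0)=1$ and
$$\mu_ne_n(k)=\alpha^k\big[\beta(1-e_n(k+1))-(1-e_n(k))\big].\tag{5}$$
If $\mu_n=0$, then $e_n\equiv1$. Otherwise $\alpha^{-k}e_n(k)$ is bounded in $k$.

*Proof:* See Appendix A. ∎

The second lemma controls the occupancy of the stages uniformly in $N$.

**Lemma 3 (Occupancy bound).** For each $\theta\in(\alpha,1)$, there is $C_\theta$ such that, for all sufficiently small $p$, all $N$, and all $y\ge1$, the stationary law satisfies
$$\mathbb P\big(a_k>y\theta^k\text{ for some }k\big)\le C_\theta/y .$$

*Proof:* See Appendix B. ∎

**Theorem 3 (Throughput for small $p$).** Fix $\alpha$. As $p\to0$,
$$\sup_{N\ge2}\mathbb E\,|B-\gamma^*(Np)|\to0\qquad\text{and}\qquad\sup_{N\ge2}\big|S_N-\varphi(\gamma^*(Np))\big|\to0 .$$
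In particular, $\lim_{p\to0}\limsup_{N\to\infty}|S_N+(1-\alpha)\ln(1-\alpha)|=0$.

*Proof:* *1) A limit law.* Take any sequence $p\to0$, with arbitrary $N=N(p)$. By Lemma 3, the stationary laws of $a=(a_k)$ are tight in $\ell^1$. Along a subsequence, $Np\to z\in[0,\infty]$ and $a$ converges in law. We denote the limit by $a$ as well, and put $\gamma=1-e^{-G}$.

For bounded $G$, both $B$ and $q_i$ equal $\gamma+O(p)$, and $\sigma=\varphi(\gamma)+O(p)$. So it suffices to prove that $\gamma=\gamma^*(z)$ a.s. in the limit.

For a bounded sequence $(\ell_k)$, let $L=\sum_k\ell_ka_k$ and
$$\dot L\triangleq\sum_ka_k\big[(1-\gamma)\ell_0+\gamma\alpha^{k+1}\ell_{k+1}-\alpha^k\ell_k\big].$$
Before the limit, each attempt changes $L$ by $O(p)$, and $\Delta L=p\dot L+O(p^2)$ for bounded $G$.

Let $f$ be a smooth function of finitely many such functionals that vanishes for large $G$, and define $\dot f$ by the chain rule. One slot cannot take $G$ below $\alpha G$, so $\Delta f$ also vanishes for large $G$. Taylor's formula gives $\Delta f=p\dot f+O(p^2)$ uniformly. Hence, in the limit,
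$$\mathbb E\dot f=0.\tag{6}$$

*2) Moment bounds.* We have $\dot a_0=\varphi(\gamma)-a_0$, $\dot a_k=\alpha^k(\gamma a_{k-1}-a_k)$ for $k\ge1$, and $|\dot G|\le1+G$.

Apply (6) to $\psi(a_k)\chi(G/K)$. Here $\chi$ is a smooth cutoff equal to $1$ on $[0,1]$, and $\psi'\ge0$ is smooth with compact support in $(1,\infty)$. The term containing $\chi'$ is $O(\mathbf 1\{G\ge K\})$ and disappears as $K\to\infty$. Since $\varphi\le1$, induction on $k$ gives $a_k\le1$ a.s.

Every $\dot L$ is therefore bounded, and the same cutoff extends (6) to all smooth $f$ with bounded gradient. Combining $a_k\le1$ with Lemma 3, which passes to the limit, gives
$$\mathbb Ea_k=O(\theta^k)\quad\text{for every }\theta>\alpha.\tag{7}$$
In particular, $\mathbb EG<\infty$.

*3) The total attempt rate is conserved.* Put $M=\sum_k\alpha^ka_k$ and $h(\beta)=(1-\alpha\beta)M-(1-\beta)G$, so that $\dot G=-h(\gamma)$. Fix $\beta\in(0,1)$. For each $n$ in Lemma 2 with $\mu_n>0$, define
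$$Y_n=\rho_n\sum_k\alpha^{-k}e_n(k)\,a_k,\qquad b_n=\rho_n\sum_k\big(1-e_n(k+1)\big)a_k\ge0 .$$
By (5), $\dot Y_n=-\mu_nY_n-(\gamma-\beta)b_n$.

Setting $r=0$ in (4) gives $\sum_n\rho_n(1-e_n(k))=1-\alpha^k$. Together with (5), this yields
$$\sum_nb_n=G-\alpha M,\qquad\sum_n\mu_nY_n=h(\beta),\qquad\sum_n\mu_n|Y_n|\le2G .$$
It follows that $\sum_n\dot Y_n=\dot G$.

Apply (6) to
$$f=\sum_{n\le m}\sqrt{Y_n^2+\epsilon^2}+\sqrt{(G+\ln(1-\beta))^2+\epsilon^2}.$$
Let $\epsilon\to0$ and then $m\to\infty$. Dominated convergence gives
$$\mathbb E\sum_n\big(\operatorname{sgn}Y_n+\operatorname{sgn}(\gamma-\beta)\big)\big(\mu_nY_n+(\gamma-\beta)b_n\big)=0 .$$
Every summand is nonnegative, and it is positive if $(\gamma-\beta)Y_n>0$. Hence $(\gamma-\beta)Y_n\le0$ a.s. for all $n$, and so $(\gamma-\beta)h(\beta)\le0$ a.s.

This holds for all rational $\beta$ simultaneously. If $\gamma>0$, letting $\beta$ approach $\gamma$ from both sides gives $h(\gamma)=0$. If $\gamma=0$, then $a=0$. Thus $\dot G=0$ a.s.

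*4) Identification.* Now apply (6) to $a_k\psi(G)$, with $\psi$ smooth and compactly supported. This gives $\mathbb E(\dot a_k\mid G)=0$, that is,
$$\mathbb E(a_k\mid G)=\varphi(\gamma)\gamma^k .$$
By (7), $\gamma\le\alpha$ a.s. There are three cases.

- If $z=0$, then $G=0$, because $G\le Np$ before the limit.
- If $z=\infty$, then (3) gives $\mathbb E\gamma=\alpha$, so $\gamma=\alpha$ a.s.
- If $0<z<\infty$, then $\sum_k\alpha^{-k}a_k\le z$ by lower semicontinuity. Conditioning on $G$ gives $\varphi(\gamma)\le z(1-\gamma/\alpha)$. By (3), the two sides have equal means, so (1) holds a.s. ∎

## III. The Capture Regime

In this section $p\ge\alpha$, and the constants $c,C>0$ may depend on $N$, $p$, and $\alpha$.

### A. Throughput

We measure the distance from the situation in which one station is at stage $0$ and all others are silent by
$$D(x)\triangleq\kappa(x)+\mathbf 1\{x_{(1)}\ge1\},\qquad\kappa(x)\triangleq\alpha^{x_{(2)}} .$$

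**Lemma 4 (The lowest stage).**

(a) If the chain starts with $x_{(1)}=0$, then $\mathbb P(X_{(1)}(t)=k)\le C^k\alpha^{k^2/2}$ for all $t$ and $k$. The same holds for any time-inhomogeneous chain with the same moves whose transition probabilities are at least $c$ times the original ones for successes and at most $C$ times the original ones for collisions.

(b) For all $x$ and $n$,
$$\mathbb E_x\sum_{t<n}D(X(t))\le C\alpha^{-x_{(1)}}+C\,\mathbb E_x\sum_{t<n}\kappa(X(t))\,\mathbf 1\{X_{(1)}(t)=0\}.$$

*Proof:* From $x_{(1)}=k$, the lowest stage moves to $k+1$ with probability at most $C\alpha^k\kappa\le C\alpha^{2k}$. If $k\ge1$, it moves to $0$ with probability at least $c\alpha^k$. It makes no other moves.

Thus $m_k(t)=\mathbb P(X_{(1)}(t)=k)$ satisfies, for $k\ge1$,
$$m_k(t+1)\le(1-c\alpha^k)\,m_k(t)+C\alpha^{2k}m_{k-1}(t).$$
So $\sup_tm_k\le C\alpha^k\sup_tm_{k-1}$, which proves (a).

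A stay at level $k\ge1$ has mean length at most $C\alpha^{-k}$ and ends upwards with probability at most $C\alpha^k$. Hence the mean time to reach $0$ from $k$ is at most $C\alpha^{-k}$. From level $0$, an excursion starts with probability at most $C\kappa$. This proves (b). ∎

**Theorem 4 (Capture).** If $p\ge\alpha$, then
$$\sup_x\frac1n\,\mathbb E_x\sum_{t<n}\kappa(X(t))\to0.\tag{8}$$
From every initial state, $\frac1n\sum_{t<n}\mathbb E\,\sigma(X(t))\to p$.

*Proof:* By Theorem 1, an occupation limit charges no face with two or more finite stages. The continuous function $\kappa$ vanishes on the other faces, which proves (8). The second claim follows from Lemma 4(b), because $|\sigma-p|\le CD$. ∎

### B. The Return Probability

Let $p>\alpha$ and $\zeta\triangleq\ln p/\ln\alpha\in(0,1)$. By Theorem 4, the $N-1$ stations that do not hold the channel collide with probability close to $p$. We therefore take $\beta=p$ in the definition of $u_r$, and write $v_r(k)\triangleq u_r(0)-u_r(k)$.

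**Lemma 5 (Single-station estimates).** The function $u_r(k)$ is nonincreasing in $k$, and
$$c(r+1)^{\zeta-1}\le u_r(0)\le C(r+1)^{\zeta-1},\qquad\alpha^kv_r(k)\le\frac{C\,u_r(k)}{r+1}.$$

*Proof:* See Appendix C. ∎

**Theorem 5 (Return probability).** If $p>\alpha$, then as $T\to\infty$,
$$c\,T^{-(N-1)(1-\zeta)}\le\mathbb P_0(X(T)=0)\le T^{-(N-1)(1-\zeta)+o(1)} .$$

*Proof:* *1) A product function.* For a nonempty set $A$ of stations, let
$$F_r(x)=\frac1{u_r(0)}\prod_{i\in A}u_r(x_i),\qquad\Theta_r(x)=\ln\frac{\mathbb E_xF_r(X(1))}{F_{r+1}(x)} .$$
Put $\epsilon=1/(r+1)$ and $\delta_k=p_kv_r(k+1)/u_r(k)$. By Lemma 5, both $\delta_k$ and $p_kv_r(k)/u_r(k)$ are $O(\epsilon)$.

Let $\xi_i=u_r(X_i(1))/u_r(x_i)-1$. Then $\mathbb E_x|\xi_i|=O(\epsilon)$ and
$$\mathbb E_x\xi_i=p_{x_i}v_r(x_i)/u_r(x_i)-q_i\delta_{x_i}.$$
The one-step equation for $u$ says that $u_{r+1}(x_i)/u_r(x_i)-1$ is the same expression with $q_i$ replaced by $p$. In particular, $u_{r+1}(0)/u_r(0)=1-p\delta_0$.

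Two of the $\xi_i$ can be nonzero only in a collision, where they lie in $[-1,0]$. Thus $\mathbb E_x\prod_{i\in A}(1+\xi_i)$ differs from $1+\sum_{i\in A}\mathbb E_x\xi_i$ by at most $\sum_{i<j}\mathbb E_x|\xi_i\xi_j|$. This is $O(\epsilon\kappa)$, since one station of each pair attempts with probability at most $p\kappa$.

All the ratios involved lie between positive constants, because a slot is idle with probability at least $(1-p)^N$. Taking logarithms,
$$\Theta_r(x)=\sum_{i\in A}(p-q_i)\delta_{x_i}-p\delta_0+O(\epsilon\kappa+\epsilon^2).$$
If some station $\ell$ is at stage $0$, then $q_\ell=O(\kappa)$, and $q_i=p+O(\kappa)$ for $i\ne\ell$. The explicit terms then equal $O(\epsilon\kappa)$ if $\ell\in A$, and $-p\delta_0+O(\epsilon\kappa)$ otherwise. Therefore
$$\Theta_r\le C(\epsilon D+\epsilon^2)\ \text{ for all }A,\qquad|\Theta_r|\le C(\epsilon D+\epsilon^2)\ \text{ if }|A|=N.\tag{9}$$
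Write $\Sigma=\sum_{t<T}\Theta_{T-1-t}(X(t))$ and $W=\sum_{t<T}D(X(t))/(T-t)$. By the Markov property,
$$\mathbb E_x\big[F_0(X(T))\,e^{-\Sigma}\big]=F_T(x)\le u_T(0)^{|A|-1}.\tag{10}$$

*2) Upper bound.* Fix $\eta\in(0,1)$. We claim that $\mathbb P_x(W>\eta\ln T)$ decays faster than any power of $T$, uniformly over $x$ with $x_{(1)}=0$.

Let $\omega=\eta/8$ and $L=\lceil T^{\omega/2}\rceil$. The last $\lceil T^\omega\rceil+L$ slots contribute at most $(\eta/2)\ln T$ to $W$ for large $T$. Cover the other slots by blocks of length $L$, and call a block regular if $\alpha^{-X_{(1)}}\le\sqrt L$ at its start. By Lemma 4(a), all blocks are regular except with probability $\exp(-\Omega(\ln^2T))$.

By (8) and Lemma 4(b), the conditional mean of $\sum D$ over a regular block is $o(L)$, uniformly. So the conditional means of the contributions of regular blocks to $W$ add up to $o(\ln T)$. Since $D\le2$, the squared ranges of these contributions add up to $O(T^{-\omega/2})$. The Azuma–Hoeffding inequality proves the claim.

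By (9), $\Sigma\le CW+C$. Also, $F_0(x)=\prod_{i\in A}\alpha^{x_i}$. Since $\eta$ is arbitrary, (10) and Lemma 5 give
$$\mathbb P_x\big(X_i(T)=0\text{ for all }i\in A\big)\le T^{-(|A|-1)(1-\zeta)+o(1)},\tag{11}$$
uniformly over $x$ with $x_{(1)}=0$. The case $|A|=N$ is the upper bound.

*3) Lower bound.* If $x_{(1)}=0$, then two stations are at stage $0$ after the next slot with probability at least $c\kappa$. Fix $\nu\in(\zeta,1)$. Then (11) with $|A|=2$, Lemma 4(b), and the strong Markov property give, for all $x$,
$$\mathbb E_x\sum_{t<n}D(X(t))\le C\big(\alpha^{-x_{(1)}}+n^\nu\big).\tag{12}$$

Take $|A|=N$. Let $\widetilde{\mathbb E}$ refer to the chain started at $0$ whose transition probability at time $t$ is proportional to $P(x,x')F_{T-1-t}(x')$, where $P$ is the original kernel. Multiplying along paths and using Jensen's inequality and (9), we get
$$\mathbb E_0F_0(X(T))=F_T(0)\,\widetilde{\mathbb E}e^{\Sigma}\ge c\,u_T(0)^{N-1}\exp(-C\,\widetilde{\mathbb E}W).\tag{13}$$
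It remains to bound $\widetilde{\mathbb E}W$.

The function $F_r$ does not decrease in a success and does not increase in a collision, and $\mathbb E_xF_r(X(1))/F_r(x)\in[c,C]$. So Lemma 4(a) applies to the tilted chain and gives $\widetilde{\mathbb E}\,\alpha^{-X_{(1)}(t)}\le C$. Moreover, $\mathbb E_x|\xi_i|=O(\epsilon)$ implies that the tilted kernel is within $C/(T-t)$ of $P$ in total variation.

Cover the slots with $T-t\in[2^j,2^{j+1})$ by windows of length at most $L=\lceil2^{j/2}\rceil$. On each window, the tilted chain can be coupled with the original one, from the same state, with failure probability at most $CL2^{-j}$. By (12), the tilted mean of $\sum D$ over the window is at most
$$C(1+L^\nu+L^22^{-j})\le CL^\nu .$$
These slots therefore contribute at most $C2^{-j(1-\nu)/2}$ to $\widetilde{\mathbb E}W$. Summing over $j$ gives $\widetilde{\mathbb E}W\le C$.

Finally, from any state $x$, the $N$ stations succeed one after another with probability at least $cF_0(x)$. Hence $\mathbb P_0(X(T+N)=0)\ge c\,\mathbb E_0F_0(X(T))$, and (13) completes the proof. ∎

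### C. The Critical Case and the Classification

**Theorem 6 (Recurrence at $p=\alpha$).** If $p=\alpha$, the chain is recurrent for every $N$.

*Proof:* Let $V=\sum_iV_i$. By (2), $\Delta V=N(B-p)\le N^2\kappa$. Given $\epsilon>0$, use (8) to choose $L$ such that $\mathbb E_xV(X(L))-V(x)\le\epsilon L$ for all $x$.

Let $E$ be the event $\{V(X(L))\le(1-\frac1{2N})V(x)\}$. There is $c_1>0$ such that $\ln y\le y-1-c_1\mathbf 1\{y\le1-\frac1{2N}\}$ for all $y>0$. Hence
$$\mathbb E_x\ln V(X(L))-\ln V(x)\le\epsilon L/V(x)-c_1\mathbb P_x(E).$$

Let $i$ be a station of highest stage, so that $p/V(x)\le p_{x_i}\le Np/V(x)$. If $V(x)\ge4N$, then $E$ occurs provided that, for some slot $t\le L$,

- the first attempt of station $i$ is a success in slot $t$, and
- the upward increments of $V$ total at most $V(x)/(8N)$ before that slot, and likewise after it.

The upward increments have mean at most $N$ per slot, also when $i$ is conditioned to be silent. Markov's inequality thus gives, for large $V(x)$,
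$$\mathbb P_x(E)\ge\frac{p(1-p)^{N-1}L}{2V(x)} .$$
Choose $\epsilon<c_1p(1-p)^{N-1}/2$. Then $\ln V$ has finite sublevel sets and negative $L$-step drift outside a finite set. This implies recurrence [12, Thm. 2.2.1]. ∎

**Corollary 1 (Classification).** For every $N\ge2$, the backoff chain is

- positive recurrent if $p<\alpha$,
- null recurrent if $\alpha\le p\le\alpha^{(N-2)/(N-1)}$,
- transient if $p>\alpha^{(N-2)/(N-1)}$.

*Proof:* For $p>\alpha$, Theorem 5 shows that $\sum_T\mathbb P_0(X(T)=0)$ diverges if and only if $(N-1)(1-\zeta)\le1$. Since $p=\alpha^\zeta$, this is the stated condition. Theorems 1 and 6 cover the rest. ∎

**Remark:** Transience does not mean that a station is excluded forever. Each attempt succeeds with probability at least $(1-p)^{N-1}$, so every station succeeds infinitely often. In the transient case, however, there are only finitely many times at which all stations are at low stages together.

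## IV. Conclusions

Whether saturated exponential backoff has a steady state depends only on whether the initial transmit probability is below the backoff factor. The number of stations matters only for the distinction between null recurrence and transience. For all parameter values, the throughput stays bounded away from zero as stations are added. For small $p$, the decoupling approximation gives the correct throughput for all $N$ at once.

Theorem 3 provides no rate of convergence, and we have not determined the limit of $S_N$ as $N\to\infty$ for a fixed $p<\alpha$. Our proofs also use geometric waiting times, so uniform backoff windows require a separate treatment.

## Appendix A: Proof of Lemma 2

Define probabilities $(w_j)_{j\ge0}$ by $(1-\alpha^j)w_j=\beta w_{j-1}$ for $j\ge1$. Then $w_j\asymp\beta^j$, and summing the recursion gives $\sum_jw_j\alpha^j=1-\beta$.

Let $\tau$ be the slot of the first success. Then
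$$\mathbb P_k(\tau>t)=\sum_jw_j(1-p_{j+k})^t,\tag{14}$$
since both sides equal $1$ at $t=0$ and satisfy $f_{t+1}(k)=(1-p_k)f_t(k)+\beta p_kf_t(k+1)$.

By (14), the successes of a station started at stage $0$ have the same law as the renewals of an auxiliary chain. This chain starts from $w$. In state $j$, it renews with probability $p_j$ and then draws a new state from $w$.

Let $g(j)=\alpha^j$ and $\langle f,f'\rangle=\sum_jw_j\alpha^{-j}f(j)f'(j)$. The auxiliary kernel is $1-pH$, where
$$Hf=gf-\langle g,f\rangle g .$$
The operator $H$ is compact and self-adjoint. Also $0\le H\le1$, because $\langle f,Hf\rangle$ is the variance of $f$ under $w$. Computing the probability of a success in slot $r+1$ in two ways gives
$$(1-\beta)\,u_r(0)=\langle g,(1-pH)^rg\rangle .$$
The spectral theorem now gives (4) for $k=0$. The $\mu_n$ are the eigenvalues whose eigenspaces are not orthogonal to $g$.

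If $\mu_n>0$, such an eigenvector satisfies $(\alpha^j-\mu_n)f(j)=\alpha^j\langle g,f\rangle$. Hence $\mu_n$ differs from every $\alpha^j$, and $\sum_jw_j\alpha^j/(\alpha^j-\mu_n)=1$. For all $n$, define
$$e_n(k)=\sum_j\frac{w_j\,\alpha^{j+k}}{\alpha^{j+k}-\mu_n}.$$
Then $e_n(0)=1$, and the last two claims of the lemma are clear. The recursion for $w$ gives
$$(\alpha^k-\mu_n)\,e_n(k)=\alpha^k\big(1-\beta+\beta e_n(k+1)\big),$$
which is (5). The one-step equation for $u$ expresses $u_r(k+1)$ linearly through $u_{r+1}(k)$, $u_r(k)$, and $u_r(0)$. So (4) follows by induction on $k$.

It remains to show $e_n(k)\le1$. If $\alpha^k<\mu_n$, all terms defining $e_n(k)$ are negative. As long as $\alpha^k>\mu_n$, we use (5) in the form
$$\beta\big(1-e_n(k+1)\big)=(1-\mu_n\alpha^{-k})\big(1-e_n(k)\big)+\mu_n\alpha^{-k},$$
whose right side is nonnegative by induction. ∎

## Appendix B: Proof of Lemma 3

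Let $n_j=\#\{i:x_i\le j\}$. For $1\le R\le N$, put $m_R=\min(R-n_{j-1},\,n_j-R)$ if $n_{j-1}<R<n_j$ for some $j\ge1$, and $m_R=0$ otherwise. We first prove
$$\mathbb E\,m_R\le\frac1{p(1-\alpha)^2}.\tag{15}$$

Let $\Phi_R$ be the sum of the $R$ smallest $V_i$, attained on a set $A$ of stations. There are $m_R$ disjoint pairs $(i,i')$ of stations at stage $j$ with $i\in A$ and $i'\notin A$. After one slot, we may replace $i$ by $i'$ in $A$ whenever this lowers the sum.

Suppose that exactly one station of the pair attempts. If it is $i$ and it collides, the replacement gains $\alpha^{-j}(1/\alpha-1)$. If it is $i'$ and it succeeds, the replacement gains $\alpha^{-j}-1$. Both gains are at least $\alpha^{-j}(1-\alpha)$, and the two events have total probability $p_j(1-p_j)$. Since $p<\alpha$, (2) gives
$$\Delta\Phi_R\le Rp\,(B/\alpha-1)+1-p(1-\alpha)^2m_R .$$
Now $\mathbb E\,\Delta\Phi_R=0$ by Lemma 1, and $\mathbb EB<\alpha$ by (3). This proves (15).

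Let $\delta=\min(1,\theta/\alpha-1)$ and $p\le\delta/8$. Suppose that some $j\ge1$ satisfies
$$n_j\ge y/p\qquad\text{and}\qquad n_j\ge(1+\delta)n_{j-1}.\tag{16}$$
The interval $[(1-\delta/2)n_j,\,n_j]$ lies in $[n_{j-1},n_j]$ and has length $\ell=\delta n_j/2\ge4$. Its middle half contains at least $\ell/4$ integers $R$, each with $m_R\ge\ell/4$ and $R\ge y/(2p)$. Therefore
$$\sum_{R\ge y/(2p)}\frac{m_R}{R^2}\ge\frac{\delta^2}{64}.$$
By (15), the left side has mean at most $4/((1-\alpha)^2y)$. So the probability that (16) holds for some $j$ is $O(1/y)$.

Also $\Delta n_0=\sigma-pn_0$, so $\mathbb E(pn_0)\le1$ and $\mathbb P(pn_0>y)\le1/y$. Outside these two events, induction gives $pn_k\le y(1+\delta)^k$ for all $k$. Hence $a_k\le\alpha^kpn_k\le y\theta^k$. ∎

## Appendix C: Proof of Lemma 5

The single-station chain is stochastically monotone, because $\beta p_k\le1-(1-\beta)p_{k+1}$. Hence $u_r(k)$ is nonincreasing in $k$. By (4), $u_r(0)$ is nonincreasing and convex in $r$. Since $e_n\le1$, $v_r(k)$ is also nonincreasing in $r$.

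We have $w_j\asymp p^j=\alpha^{\zeta j}$, so (14) gives $\mathbb P_0(\tau>t)\asymp(t+1)^{-\zeta}$. The renewal probabilities $h_0=1$ and $h_t=(1-p)p\,u_{t-1}(0)$ are nonincreasing and satisfy
$$\sum_{t\le r}h_t\,\mathbb P_0(\tau>r-t)=1 .$$
This implies $h_r\le C(r+1)^{\zeta-1}$. The same equation at time $Kr$, split at $t=r$, then gives
$$1\le C(K-1)^{-\zeta}+Ch_r(Kr)^{1-\zeta}.$$
Choosing a large integer $K$ yields the matching lower bound. By convexity,
$$p^2v_r(1)=u_r(0)-u_{r+1}(0)\le Cu_r(0)/(r+1).$$

The one-step equation and the monotonicity in $r$ give
$$0\ge v_{r+1}(k)-v_r(k)=-p^2v_r(1)+p_k\big(p\,v_r(k+1)-v_r(k)\big).$$
Thus $v_r(k+1)\le v_r(k)/p+\alpha^{-k}v_r(1)$. Since $p>\alpha$, iteration gives $v_r(k)\le C\alpha^{-k}v_r(1)$. Together with $v_r(k)\le u_r(0)$, this shows
$$\alpha^kv_r(k)\le\frac{C\,u_r(0)}{r+1}\,\min\big(1,(r+1)\alpha^k\big).$$

Finally, $u_r(k)\ge c\,u_r(0)\min(1,(r+1)\alpha^k)$. For $r=0$, this is immediate. For $r\ge1$, it follows by requiring the first attempt to be a success within $r$ slots and using the monotonicity of $u_r(0)$. The last two inequalities prove the lemma. ∎

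## References

[1] G. Bianchi, "Performance analysis of the IEEE 802.11 distributed coordination function," *IEEE Journal on Selected Areas in Communications*, vol. 18, pp. 535–547, 2000.

[2] B.-J. Kwak, N.-O. Song, and L. E. Miller, "Performance analysis of exponential backoff," *IEEE/ACM Transactions on Networking*, vol. 13, pp. 343–355, 2005.

[3] R. Combes, F. Mathieu, and T. Bonald, "Exponential backoff: Meta-stability and implicit admission control," arXiv:2609.37073, 2026.

[4] C. Bordenave, D. McDonald, and A. Proutière, "Random multi-access algorithms: A mean field analysis," in *Proc. Allerton Conference on Communication, Control, and Computing*, 2005.

[5] G. Sharma, A. Ganesh, and P. Key, "Performance analysis of contention based medium access control protocols," *IEEE Transactions on Information Theory*, vol. 55, pp. 1665–1682, 2009.

[6] J.-W. Cho, J.-Y. Le Boudec, and Y. Jiang, "On the asymptotic validity of the decoupling assumption for analyzing 802.11 MAC protocol," *IEEE Transactions on Information Theory*, vol. 58, pp. 6879–6893, 2012.

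[7] D. J. Aldous, "Ultimate instability of exponential back-off protocol for acknowledgment-based transmission control of random access communication channels," *IEEE Transactions on Information Theory*, vol. 33, pp. 219–223, 1987.

[8] L. A. Goldberg and J. Lapinskas, "The instability of all backoff protocols," arXiv:2602.21315, 2026.

[9] J. Goodman, A. G. Greenberg, N. Madras, and P. March, "Stability of binary exponential backoff," *Journal of the ACM*, vol. 35, pp. 579–602, 1988.

[10] J. Håstad, T. Leighton, and B. Rogoff, "Analysis of backoff protocols for multiple access channels," *SIAM Journal on Computing*, vol. 25, pp. 740–774, 1996.

[11] K. K. Ramakrishnan and H. Yang, "The Ethernet capture effect: Analysis and solution," in *Proc. IEEE Conference on Local Computer Networks*, 1994.

[12] G. Fayolle, V. A. Malyshev, and M. V. Menshikov, *Topics in the Constructive Theory of Countable Markov Chains*. Cambridge, U.K.: Cambridge Univ. Press, 1995.

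[13] P. Flajolet, "Approximate counting: A detailed analysis," *BIT*, vol. 25, pp. 113–134, 1985.
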